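\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,scale=0.8]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{result}{Main result}
\newcommand{\R}{\mathbb{R}}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\hs}{\hat\sigma}
\newcommand{\hH}{\hat H}
\newcommand{\ol}{\overline}
\newcommand{\supp}{\operatorname{supp}}
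\newcommand{\step}[1]{\par\smallskip\noindent\underline{\emph{#1:}}}

\begin{document}

\title{Rate-independent dynamics, non-associated plasticity, and avalanches\\
in multi-dimensional Fokker-Planck equations with dynamical control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fokker-Planck equations with prescribed first moment describe ensembles of particles that are driven through a non-convex energy landscape. Their limit in the fast reaction regime is known for a scalar state variable and a double-well potential. We derive this limit in any dimension, for any number of constraints, and for all confining potentials whose linear tilts have finitely many critical points. The limit model is rate-independent and also resolves the jumps, except for finitely many instants at which the barrier of an occupied well vanishes. At regular states it is a law of multi-surface plasticity with a flow rule that is in general non-associated. Under a hardening condition the whole family of solutions converges uniformly, whereas softening produces avalanches, already for double-well potentials in the plane. The proof rests on a two-sided estimate for the mass flux into trapping regions, which needs no regularity of the multiplier in time.
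\end{abstract}

{\small\noindent\emph{Keywords:} nonlocal Fokker-Planck equations, metastability, mass-dissipation estimates, rate-independent systems, non-associated plasticity

\noindent\emph{MSC (2020):} 35B40, 35Q84, 74C05, 82C26, 82C31}

{\scriptsize\tableofcontents}

\section{Introduction}

The rate-independent laws of plasticity and hysteresis are widely regarded as effective descriptions of fast, thermally activated motion in a complicated energy landscape. It is a basic problem to derive such laws and to find out which structure they inherit from the landscape. We study this problem for the Fokker-Planck equation
\begin{equation}\label{FP1}\tag{FP$_1$}
\tau\partial_t\vr=\operatorname{div}\big(\nu^2\nabla\vr+\vr\,\nabla H_{\si(t)}\big),\qquad H_\si(x):=H(x)-\si\cdot Ax,
\end{equation}
where $x\in\R^n$, $H$ is a multi-well potential, $A$ is a $k\times n$ matrix with orthonormal rows, and $\tau$, $\nu$ are small. The multiplier $\si(t)\in\R^k$ enforces the dynamical constraint
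\begin{equation}\label{FP2}\tag{FP$_2$}
\int Ax\,\vr(t,x)\dd x=\ell(t)
\end{equation}
with given control $\ell$, and is therefore given by
\begin{equation}\label{FP3}\tag{FP$_2'$}
\si(t)=\int A\nabla H(x)\,\vr(t,x)\dd x+\tau\dot\ell(t).
\end{equation}
We work in the fast reaction regime $\nu^2\ln\tau\to-h$ with $0<h<\infty$, in which a barrier of height $h$ is crossed on the time scale of the control.

\paragraph{Many-particle interpretation}
For $n=k=1$ the model was proposed in \cite{DGH11} for the storage particles of a lithium-ion battery. The case $n>k=1$ describes particles with internal degrees of freedom whose total charge is controlled. For $k>1$ one may think of multi-stable mechanical elements which carry a common stress $\si$ and have the prescribed mean strain $\ell$. We use this mechanical vocabulary below.

\paragraph{Earlier work}
Herrmann, Niethammer, and Vel\'azquez identified the scaling regimes for $n=k=1$ by formal asymptotics \cite{HNV12}. In \cite{HNV14} they proved, for a double-well potential and $h$ below its barrier, that the fast reaction limit is a rate-independent variational inequality. Their proof uses Muckenhoupt constants, explicit supersolutions, and the ordering of the real line. The gradient structure and the long-time behavior of the scalar equation are studied in \cite{ENS17}. Other derivations of scalar rate-independent laws start from chains of bistable springs \cite{PT05,MT12} or from a jump process \cite{BP16}.

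In several dimensions, metastability of the linear equation is described by the Freidlin-Wentzell hierarchy of cycles \cite{FW12}, also for slowly varying coefficients \cite{Fre00}, and reaction networks are derived in \cite{ST20}. These theories do not apply to \eqref{FP1}+\eqref{FP2}, because $\si$ is an unknown that could vary on the time scale $\tau$. Barriers which adjust themselves to the time scale occur in the work of Freidlin and Koralov \cite{FK10} on equations with nonlinear diffusion. We are not aware of a convergence result for \eqref{FP1}+\eqref{FP2} with $n\ge2$ or with more than two wells.

\paragraph{Limit dynamics}
In the limit the mass rests in wells of $H_\si$ whose depth is at least $h$. It can leave a well only over a barrier of height at most $h$, and beyond the barrier it follows the gradient flow. The resulting change of strain feeds back on $\si$ and hence on the barrier. On the real line this feedback is stabilizing, but in higher dimensions it can have either sign. We prove the following.

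\begin{result}
Let $n\ge k\ge1$ and $0<h<\infty$ be arbitrary, and let $H$ be a confining potential such that each $H_\si$ has finitely many critical points.
\begin{enumerate}
\item Along subsequences, the solutions converge to solutions of a rate-independent model that is determined by $H$, $A$, and $h$. The model also governs the jumps, apart from finitely many instantaneous collapses (Theorem \ref{T:main}).
\item At regular states, the model is a law of multi-surface plasticity. The normal to a yield surface is the vector from the well to the saddle, and the flow direction is the vector from the old well to the new one, both projected by $A$ (Theorem \ref{T:plast}).
\item If the hardening matrix has a dominant diagonal, the limit is unique and the whole family converges uniformly (Theorem \ref{T:hard}). If the hardening modulus is negative, smooth loading triggers an avalanche (Theorem \ref{T:soft}). This happens for double-well potentials in the plane.
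\end{enumerate}
\end{result}

The first assertion allows for degenerate critical points, for the creation and annihilation of wells, and for the quasi-stationary limit. The other two show that two features of the limit in \cite{HNV14}, its continuity and its variational form, do not survive in higher dimensions. We do not describe the interior of a collapse, we do not claim uniqueness at general states, and we do not treat $h=0$.

In \S\ref{S:prelim} we state the assumptions and formulate the limit model. The estimates of \S\ref{S:aux} are combined in \S\ref{S:limit} to prove convergence, and \S\ref{S:plast} is devoted to plasticity, uniqueness, and avalanches.

\section{Preliminaries}\label{S:prelim}

\subsection{Assumptions on the potential, the parameters, and the data}

The following two assumptions are in force throughout.

\begin{assumption}[properties of $H$ and $A$]\label{A:H}
The potential $H\in\mathsf{C}^3(\R^n)$ has bounded second derivatives and satisfies $x\cdot\nabla H(x)\ge c|x|^2-C$ with $c>0$. We have $AA^T=\mathrm{Id}$, and for each $\si\in\R^k$ the set $\cC_\si$ of critical points of $H_\si$ is finite.
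\end{assumption}

\begin{assumption}[parameters and data]\label{A:data}
We have $\nu^2\ln\tau\to-h$ as $\nu\to0$, where $0<h<\infty$. The control $\ell\in\mathsf{C}^1([0,T];\R^k)$ does not depend on $\nu$. The initial data are probability densities which satisfy \eqref{FP2}, have uniformly bounded fourth moments, and obey $\nu^2\int\vr(0,x)\ln\vr(0,x)\dd x\to0$.
\end{assumption}

Constants $c$, $C$ are positive and independent of $\nu$, and $\nu$ is always assumed to be sufficiently small.

\subsection{Existence and properties of solutions}

Energy and dissipation are defined by
\[
\cE:=\int\big(\nu^2\ln\vr+H\big)\vr\dd x,\qquad
\cD=\cD_\si(\vr):=\int\frac{|\nu^2\nabla\vr+\vr\nabla H_\si|^2}{\vr}\dd x .
\]

\begin{lemma}[uniform bounds]\label{L:bounds}
There is a unique solution. It is continuous in time and satisfies $\tau\dot\cE=-\cD+\tau\si\cdot\dot\ell$ as well as
\[
\sup_{t\le T}\Big(|\si|+\int|x|^4\vr\dd x\Big)+\frac1\tau\int_0^T\cD\dd t\le C,\qquad
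\sup_{t\le T}\Big|\cE-\int H\vr\dd x\Big|\xrightarrow{\;\nu\to0\;}0 .
\]
\end{lemma}

\begin{proof}
The system \eqref{FP1}+\eqref{FP3} is the forward equation of a McKean-Vlasov diffusion with globally Lipschitz coefficients. Well-posedness and the chain rules for moments, entropy, and energy are thus standard \cite{Szn91,AGS05}, and we only verify the bounds. With $M_j:=\int|x|^j\vr\dd x$ we have $|\si|\le C(1+M_2^{1/2})$ and hence
\[
\tau\dot M_2=2n\nu^2-2\int x\cdot\nabla H\,\vr\dd x+2\si\cdot\ell\le C-cM_2 .
\]
This bounds $M_2$ and $\si$, and then $\tau\dot M_4\le C-cM_4$ follows in the same way. The entropy $\cS:=\int\vr\ln\vr\dd x$ is bounded from below in terms of $M_2$. The logarithmic Sobolev inequality $\int|\nabla\vr|^2/\vr\dd x\ge c\exp(2\cS/n)$, see \cite{Car91}, gives
\[
\tau\dot\cS=-\nu^2\int\frac{|\nabla\vr|^2}{\vr}\dd x+\int\Delta H\,\vr\dd x\le C-c\nu^2\exp(2\cS/n).
\]
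Therefore $\cS(t)\le\max\{\cS(0),\,C+n\ln(1/\nu)\}$ and $\nu^2\cS\to0$ uniformly. The energy law now bounds the dissipation.
\end{proof}

To resolve jumps we replace $t$ by the parameter
\[
s=t+\frac1\tau\int_0^t\cD\dd\tilde t\in[0,S_\nu],\qquad T\le S_\nu\le C,
\]
in the spirit of \cite{EM06}. From now on $t_\nu$, $\si_\nu$, $\vr_\nu$, $\cE_\nu$, and $\cD_\nu$ are functions of $s$ unless stated otherwise, and a prime denotes $\mathrm{d}/\mathrm{d}s$. Then
\begin{equation}\label{E:param}
t_\nu'=\frac{\tau}{\tau+\cD_\nu},\qquad \cE_\nu'=\si_\nu\cdot(\ell\circ t_\nu)'-(1-t_\nu'),
\end{equation}
so $t_\nu$ and $\cE_\nu$ are uniformly Lipschitz continuous.

\subsection{Heuristic description and geometry of the landscape}

Fix $\si$. By an \emph{orbit} we mean an orbit of the flow $\Phi^u$ of $-\nabla H_\si$. The forward orbit of any point $x$ converges to a critical point $\omega(x)$. The \emph{depth} of $x$ is
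\[
d_\si(x):=\inf\Big\{\max_\gamma H_\si-H_\si(x)\;:\;\gamma\text{ is a path from $x$ to some $y$ with }H_\si(y)<H_\si(x)\Big\}\in[0,\infty].
\]
This notion is familiar from simulated annealing \cite{Haj88}. The depth is upper semicontinuous in $(\si,x)$, and it is positive precisely at the local minima. A particle needs a time of order $\tau\exp(d/\nu^2)$ to leave a well of depth $d$. On the time scale $\tau\exp(b/\nu^2)$ it therefore explores everything that lies at most $b$ above the bottom of its well, while at greater heights it follows the orbits. The next definition encodes this picture, which underlies the cycles of \cite{FW12}.

A \emph{sublevel component of height $c$} is a connected component of $\{H_\si<c\}$. Any two sublevel components are nested or disjoint. Each of them is forward invariant, and so is its closure.

\begin{definition}[lakes and closed sets]
Let $b\ge0$. A sublevel component $W$ of height $c$ is a \emph{$b$-lake} if $\min_WH_\si\ge c-b$, and is \emph{$b$-deep} otherwise. For $z,z'\in\cC_\si$ we write $z\to z'$ if there is an orbit from $z$ to $z'$, or if $z$ and $z'$ lie in the closure of the same $b$-lake. A point is \emph{reachable} from $z$ if it equals $z$ or is the end of a chain of such steps starting at $z$. A set $Z\subseteq\cC_\si$ is \emph{$(\si,b)$-closed} if it contains every point that is reachable from one of its elements.
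\end{definition}

We expect that mass never leaves a closed set. Normally the relevant value is $b=h$. If, however, a well of depth $b<h$ is occupied, then it discharges on a time scale much shorter than $1$, the control is frozen, and $b$ takes over the role of $h$.

\subsection{Rate-independent model for the limit dynamics}

A \emph{state} is a pair $(\si,\vr)$ of a vector in $\R^k$ and a probability measure on $\R^n$. Its \emph{level} is
\[
\min\big\{h,\ \inf\nolimits_{x\in\supp\vr}d_\si(x)\big\},
\]
and it is \emph{stable} if its level equals $h$. The level is upper semicontinuous with respect to weak convergence. If it is positive, then $\vr$ is a finite sum of Dirac masses at local minima of $H_\si$. We write $B_r(Z)$ for the $r$-neighborhood of a set $Z$.

\begin{definition}[solutions to the limit model]\label{D:model}
A \emph{solution} on an interval $I$ consists of a nondecreasing Lipschitz function $t:I\to[0,T]$ and states $(\si(s),\vr(s))$ of level $b(s)>0$, with continuous $\si$, such that the following holds for each $\hat s\in I$.
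\begin{enumerate}
\item[(L1)] \emph{Constraint:} $\int Ax\dd\vr(\hat s)=\ell(t(\hat s))$.
\item[(L2)] \emph{Stability:} If $b(\hat s)<h$, then $t$ is constant near $\hat s$.
\item[(L3)] \emph{Flow rule:} For each small $r>0$ there is a neighborhood of $\hat s$ on which
\begin{enumerate}
\item[(a)] $s\mapsto\vr(s)\big(B_r(Z)\big)$ is Lipschitz and nondecreasing for each $(\si(\hat s),b(\hat s))$-closed set $Z$,
\item[(b)] $\vr(s)$ is concentrated on $B_r\big(\{d_{\si(\hat s)}\ge b(\hat s)\}\big)$ for $s\ge\hat s$.
\end{enumerate}
\end{enumerate}
The solution is \emph{normalized} if $E(s):=\int H\dd\vr(s)$ is locally Lipschitz with
\begin{equation}\label{E:norm}
E'=\si\cdot(\ell\circ t)'-(1-t').
\end{equation}
An interval on which $t$ is constant is called an \emph{avalanche}.
\end{definition}

Conditions (L1)--(L3) are invariant under increasing bi-Lipschitz changes of $t$ and of $s$, so the model is rate-independent. By \eqref{E:norm}, the length of an avalanche equals the energy that is lost in it. If $h$ exceeds all finite depths, then the stable states are concentrated on the global minimizers of $H_\si$, and we obtain the quasi-stationary limit.

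\subsection{Overview on the proof strategy}

The main difficulty is circular: mass fluxes can be estimated only as long as $\si$ is almost constant, and $\si$ is almost constant only as long as the fluxes are small. We break the circle in three steps.

{\bf Two-sided flux estimates.} Each closed set lies in a trapping region whose boundary avoids all lakes. Near this boundary the mass is controlled by the dissipation. A moment weight with an exponential tail then shows that the flux into the region is essentially nonnegative and at most $C\cD/\tau$. This holds pointwise in time, so $\si$ may oscillate arbitrarily within a small ball.

{\bf Continuity of the multiplier.} From the energy and finitely many such weights we build a moment that dominates $|\si_\nu-\hs|^2$, where $\hs$ is the multiplier at a reference point. This moment is almost Lipschitz in $s$, so $\si_\nu$ cannot leave the ball quickly.

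{\bf Stability of peaks.} Mass in a shallow well forces large dissipation. On the corresponding short time scale all deeper wells are traps, so the shallow mass cannot grow.

\section{Auxiliary results}\label{S:aux}

In this section $\hs\in\R^k$ and $b\ge0$ are fixed. We abbreviate $\hH:=H_{\hs}$, $\hat d:=d_{\hs}$, $\hat\cC:=\cC_{\hs}$, and lakes, orbits, and closed sets refer to $(\hs,b)$. A point is called \emph{high} if it is not critical and does not lie in the closure of any lake.

\begin{lemma}[elementary properties of the landscape]\label{L:geo}\quad
\begin{enumerate}
\item If $W$ is a deep sublevel component, then $W\cap\hat\cC$ is closed.
\item A non-critical point $x$ is high if and only if there is a path from $x$ to $\{\hH<\hH(x)-b\}$ which starts along the orbit of $x$ and afterwards stays in $\{\hH<\hH(x)\}$. In particular, being high is an open condition in $(\hs,b,x)$.
\item There is a closed set $Z_b$ which contains all points with $\hat d>b$ and no point with $\hat d=b$.
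\end{enumerate}
\end{lemma}

\begin{proof}
1. Orbits do not leave $W$. A lake whose closure meets $W$ is nested with $W$, and it cannot contain the deep set $W$. It thus has smaller height, and its closure lies in $W$.

2. If $x$ is high, then the component of $\{\hH<\hH(x)\}$ that contains the forward orbit of $x$ is not a lake, and this provides the path. Conversely, any sublevel component whose closure contains $x$ contains the forward orbit of $x$. It therefore contains the whole path apart from $x$ itself, and is deep. The existence of such a path is stable under small perturbations.

3. Let $\eps>0$ be smaller than all gaps between critical values and than $\hat d(y)-b$ for all $y$ with $\hat d(y)>b$. For each such $y$, the component of $\{\hH<\hH(y)+b+\eps\}$ containing $y$ is deep and has minimum $\hH(y)$. A critical point $z$ in this component satisfies either $\hH(z)=\hH(y)$ and $\hat d(z)>b$, or $\hH(z)>\hH(y)+\eps$ and $\hat d(z)<b$. We let $Z_b$ consist of the critical points in all these components.
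\end{proof}

\subsection{Mass-dissipation estimates}

We replace the Muckenhoupt constants of \cite{HNV14} by the path argument known from spectral gap estimates \cite{HKS89}.

\begin{lemma}[dissipation bounds mass]\label{L:MD}
Let $p>0$ and $K\subseteq\R^n$. In each of the following two cases there are $\delta,C>0$ such that the stated estimate holds for $|\si-\hs|\le\delta$, $\nu\le1$, and all probability densities $\vr$.
\begin{enumerate}
\item If $K$ is a closed subset of $\R^n$ and $\hat d<p$ on $K$, then $\int_K\vr\dd x\le C\big(e^{p/\nu^2}\cD_\si(\vr)+\nu^2\big)$.
\item If $K$ is compact and consists of high points, then $\int_K\vr\dd x\le C\big(e^{p/\nu^2}\cD_\si(\vr)+e^{-b/\nu^2}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $\vr=w^2e^{-H_\si/\nu^2}$ we have $\cD_\si(\vr)=4\nu^4\int|\nabla w|^2e^{-H_\si/\nu^2}\dd x$. Let $\gamma:[0,1]\to\R^n$ be a polygonal path that starts at $x_0$ and satisfies
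\begin{equation}\label{E:path}
\max_\gamma\hH<\hH(x_0)+\tilde p,\qquad \hH(\gamma(1))<\hH(x_0)-q
\end{equation}
for some $\tilde p<p$ and $q\ge0$. The same inequalities hold for $H_\si$ and the translated paths $\gamma_x:=\gamma+x-x_0$, provided that $|\si-\hs|\le\delta$ and $x\in B_r(x_0)$ with small $\delta$ and $r$. We multiply
\[
w(x)^2\le2\,w(\gamma_x(1))^2+C\int_0^1|\nabla w(\gamma_x(u))|^2\dd u
\]
by $e^{-H_\si(x)/\nu^2}$ and integrate over $x\in B_r(x_0)$. This gives
\[
\int_{B_r(x_0)}\vr\dd x\le2e^{-q/\nu^2}+C\nu^{-4}e^{\tilde p/\nu^2}\cD_\si(\vr)\le2e^{-q/\nu^2}+Ce^{p/\nu^2}\cD_\si(\vr).
\]
If $\hat d(x_0)<p$, then \eqref{E:path} can be achieved with some $q>0$. If $x_0$ is high, it can be achieved with $q=b$ by Lemma \ref{L:geo}. For compact $K$ both claims now follow by a finite covering. Finally, expanding the square in $\cD$ and integrating by parts yields $\int|\nabla H_\si|^2\vr\dd x\le\cD_\si(\vr)+C\nu^2$. This controls the mass outside a large ball, where $|\nabla H_\si|\ge1$.
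\end{proof}

Applying the first estimate to small balls we obtain the implication
\begin{equation}\label{E:depth}
(\si_\nu,\vr_\nu)\to(\si,\vr)\quad\text{and}\quad\limsup_{\nu\to0}\nu^2\ln\cD_{\si_\nu}(\vr_\nu)\le-p
\qquad\Longrightarrow\qquad d_\si\ge p\quad\text{on }\supp\vr .
\end{equation}

\subsection{Construction of traps}

\begin{definition}[traps]
A \emph{$(\hs,b)$-trap} is a $\mathsf{C}^2$-function $\varphi$ on an open subset of $\R^n$ such that $\{\varphi\le4\}$ is compact and the band $\Gamma:=\{0\le\varphi\le4\}$ consists of high points at which $\nabla\varphi\cdot\nabla\hH>0$.
\end{definition}

Neither a forward orbit nor the closure of a lake can leave $\{\varphi<0\}$, so the critical points in this set form a closed set. By Lemma \ref{L:geo}, a trap remains a trap under small changes of $\hs$ and $b$. We now show that every closed set comes from a trap, using Conley's construction of Lyapunov functions \cite{Con78}.

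\begin{lemma}[closed sets have traps]\label{L:trap}
Let $Z\ne\emptyset$ be closed. Then its basin $\cB:=\{x:\omega(x)\in Z\}$ is open, and for each compact $K\subset\cB$ there is a trap defined on $\cB$ with $K\cup Z\subset\{\varphi<0\}$.
\end{lemma}

\begin{proof}
\step{The attractor}
Let $\cA$ be the union of $Z$ and all orbits that emanate from $Z$. This set is bounded, and $\cA\subseteq\cB$ since $Z$ is closed. We claim that
\begin{equation}\label{E:attr}
x_i\to x\in\cB,\quad u_i\to\infty,\quad\Phi^{u_i}x_i\to y\qquad\Longrightarrow\qquad y\in\cA,
\end{equation}
and argue by induction on the number of critical values below $\hH(z)$, where $z:=\omega(x)$. There are times $v_i\le u_i$ with $\Phi^{v_i}x_i\to z$. If $y\ne z$, we choose a closed ball around $z$ that contains neither $y$ nor another critical point, and denote by $w_i\in(v_i,u_i)$ the next exit time from this ball. Then $w_i-v_i\to\infty$, and along a subsequence $\Phi^{w_i}x_i$ converges to a point $x'$ whose backward orbit stays in the ball. Hence $x'\in\cA$, and $\omega(x')$ is lower than $z$. If $u_i-w_i$ has a bounded subsequence, then $y$ lies on the orbit of $x'$. Otherwise the induction hypothesis applies to $x'$.

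We use \eqref{E:attr} three times. With $x\in Z$ it shows that $\cA$ is compact. With $y=\lim\omega(x_i)$ it shows that $\cB$ is open. Finally, it implies that each compact subset of $\cB$ is mapped into any given neighborhood of $\cA$ at all large times.

\step{The Lyapunov function}
Let $\chi:\R^n\to[0,1]$ be smooth with $\chi=0$ near $\cA$ and $\chi=1$ outside a compact set $K_1\subset\cB$. Then
\[
\varphi_0(x):=\int_0^\infty\chi(\Phi^ux)\dd u
\]
is of class $\mathsf{C}^2$ on $\cB$ and satisfies $\nabla\varphi_0\cdot\nabla\hH=\chi$. Its sublevel sets are compact, because $\varphi_0(x)\le a$ forces the orbit of $x$ to visit $K_1$ within time $a$.

The union of all lakes with a given lowest point is again a lake, so each lake lies in one of finitely many maximal lakes. If the closure of a lake meets $\cB$, then it contains a point of $Z$. All its critical points then belong to $Z$, and so it is contained in $\cB$. The union $K_2$ of these closures is thus a compact subset of $\cB$. We set $\varphi:=\varphi_0-a$, where $a$ exceeds the maximum of $\varphi_0$ on $K\cup K_1\cup K_2$.
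\end{proof}

\subsection{Monotonicity relations}

We call functions $f_\nu$ \emph{almost nondecreasing} on intervals $J_\nu$ if $f_\nu(s_2)\ge f_\nu(s_1)-o(1)$, and \emph{almost Lipschitz} if $|f_\nu(s_2)-f_\nu(s_1)|\le C(s_2-s_1)+o(1)$. Here $s_1\le s_2$ lie in $J_\nu$ and the error terms are uniform. The next lemma is the key estimate. It extends the idea of using moment weights from \cite{HNV14}.

\begin{lemma}[two-sided flux estimate]\label{L:flux}
For each $(\hs,b)$-trap $\varphi$ there are $\delta,\kappa>0$ and a continuous \emph{weight} $\psi:\R^n\to[0,1]$, equal to $1$ on $\{\varphi<0\}$ and to $0$ outside $\{\varphi<4\}$, with the following property. On any intervals on which
\begin{equation}\label{E:cond}
|\si_\nu-\hs|\le\delta\qquad\text{and}\qquad\tau+\cD_\nu\ge e^{-(b+\kappa)/\nu^2},
\end{equation}
the moment $\int\psi\vr_\nu\dd x$ is almost nondecreasing and almost Lipschitz. For $b=h$ the second condition is automatically satisfied.
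\end{lemma}

\begin{proof}
\step{The weight}
For small $\delta$ and $\nu$ we have $\nabla\varphi\cdot\nabla H_\si-\nu^2\Delta\varphi\ge2c_0>0$ on $\Gamma$ whenever $|\si-\hs|\le\delta$. We fix $\theta>0$ with $\theta|\nabla\varphi|^2\le c_0$ on $\Gamma$ and set
\[
\eta_\nu(u):=\max\big\{0,\min\{u,1,4-u\}\big\}\cdot\min\big\{1,e^{\theta(u-2)/\nu^2}\big\},\qquad
\psi_\nu:=c_\nu\int_\varphi^\infty\eta_\nu\dd u,
\]
where $c_\nu:=1/\int\eta_\nu\dd u\in[\frac13,\frac23]$ and $\psi_\nu$ is extended by zero. The functions $\psi_\nu\in\mathsf{C}^{1,1}(\R^n)$ converge uniformly to a function $\psi$ of the required form, so it suffices to study $\int\psi_\nu\vr_\nu\dd x$. Since $\nu^2\mathrm{d}\eta_\nu/\mathrm{d}u\le\theta\eta_\nu+e^{-\theta/\nu^2}$, we find
\begin{align*}
\nu^2\Delta\psi_\nu-\nabla H_\si\cdot\nabla\psi_\nu
&=c_\nu\Big(\eta_\nu(\varphi)\big(\nabla\varphi\cdot\nabla H_\si-\nu^2\Delta\varphi\big)-\nu^2\frac{\mathrm{d}\eta_\nu}{\mathrm{d}u}(\varphi)|\nabla\varphi|^2\Big)\\
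&\ge c\,\eta_\nu(\varphi)-Ce^{-\theta/\nu^2}\mathbf{1}_\Gamma .
\end{align*}

\step{Lower bound}
Let $F:=\tau\frac{\mathrm{d}}{\mathrm{d}t}\int\psi_\nu\vr_\nu\dd x$ and $\kappa:=\theta/4$. The moment balance for \eqref{FP1} and the second part of Lemma \ref{L:MD} with $K=\Gamma$ and $p=\theta/2$ give, after decreasing $\delta$,
\begin{equation}\label{E:lower}
F\ge c\int\eta_\nu(\varphi)\vr_\nu\dd x-r,\qquad r:=Ce^{-2\kappa/\nu^2}\big(\cD_\nu+e^{-b/\nu^2}\big).
\end{equation}

\step{Upper bound}
We also have $F=-\int\nabla\psi_\nu\cdot(\nu^2\nabla\vr_\nu+\vr_\nu\nabla H_{\si_\nu})\dd x$ and $|\nabla\psi_\nu|^2\le C\eta_\nu(\varphi)$. Young's inequality and \eqref{E:lower} imply
\[
F\le C\cD_\nu+\frac c2\int\eta_\nu(\varphi)\vr_\nu\dd x\le C\cD_\nu+\frac12(F+r).
\]
Altogether, $-r\le F\le C\cD_\nu+r$. The derivative of the moment with respect to $s$ is $F/(\tau+\cD_\nu)$, and under \eqref{E:cond} it lies between $-Ce^{-\kappa/\nu^2}$ and $C$.
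\end{proof}

For $b<h$, the second condition in \eqref{E:cond} will come from the following observation.

\begin{lemma}[shallow mass forces dissipation]\label{L:shallow}
Let $\psi$ be the weight of a trap such that $\{\varphi<0\}$ contains all points with $\hat d>b$. For each $\kappa>0$ there is $\delta>0$ such that, for each $\eta>0$ and all $\nu\le\nu_0(\eta)$,
\[
|\si_\nu-\hs|\le\delta\quad\text{and}\quad\int(1-\psi)\vr_\nu\dd x\ge\eta\qquad\Longrightarrow\qquad\cD_\nu\ge e^{-(b+\kappa)/\nu^2}.
\]
\end{lemma}

\begin{proof}
Apply the first part of Lemma \ref{L:MD} with $K=\supp(1-\psi)$ and $p=b+\kappa/2$.
\end{proof}

\section{Justification of the limit dynamics}\label{S:limit}

By Lemma \ref{L:bounds}, all states $(\si_\nu(s),\vr_\nu(s))$ lie in a set that is compact and metrizable with respect to weak convergence. On this set, all moments with continuous weights of at most quadratic growth are continuous. By the selection theorems of Arzel\`a-Ascoli and Blaschke, each sequence $\nu\to0$ has a subsequence along which
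\begin{equation}\label{E:subseq}
S_\nu\to S,\qquad t_\nu\to t\ \text{ uniformly},\qquad
\big\{(s,\si_\nu(s),\vr_\nu(s)):0\le s\le S_\nu\big\}\to\cK
\end{equation}
in the Hausdorff metric. (Functions on $[0,S_\nu]$ are extended by their final value where needed.) We fix such a subsequence. The slice $\cK(s)$, $0\le s\le S$, is the nonempty compact set of all limits of $(\si_\nu(s_\nu),\vr_\nu(s_\nu))$ with $s_\nu\to s$. Each $(\si,\vr)\in\cK(s)$ satisfies
\begin{equation}\label{E:limrel}
\int Ax\dd\vr=\ell(t(s)),\qquad\int A\nabla H\dd\vr=\si .
\end{equation}

In \S\ref{S:cont} and \S\ref{S:stab} we consider a state $(\hs,\hat\vr)\in\cK(\hat s)$ of level $b>0$. We use the notation of \S\ref{S:aux} and denote by $Y:=\{\hat d\ge b\}$ the finite set of sufficiently deep wells. It contains $\supp\hat\vr$ and all global minimizers of $\hH$.

\subsection{Continuity estimates for the multiplier}\label{S:cont}

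\begin{lemma}[local control of multiplier and masses]\label{L:cont}
There is a neighborhood $J$ of $\hat s$ with the following properties.
\begin{enumerate}
\item We have $|\si_\nu(s)-\hs|^2\le C|s-\hat s|+o(1)$ uniformly on $J$.
\item For each $(\hs,b)$-closed set $Z$ there is a continuous weight $\psi$, equal to $1$ near $Z$ and to $0$ near $\hat\cC\setminus Z$, such that $\int\psi\vr_\nu\dd x$ is almost nondecreasing and almost Lipschitz on $J$.
\item All states in $\cK(\hat s)$ have multiplier $\hs$ and level $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{A moment that controls $\si$}
Let $\min\hH=G_1<\dots<G_M$ be the values of $\hH$ on $Y$. For $j\ge2$ let $W_j$ be the union of all deep components of $\{\hH<G_j+b\}$, that is, of those which meet $\{\hH<G_j\}$. The set $W_j\cap\hat\cC$ is closed by Lemma \ref{L:geo}, and $W_j$ lies in its basin. By the definition of the depth, $W_j$ contains no $y\in Y$ with $\hH(y)\ge G_j$, but it does contain
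\[
P_j:=\{\hH\le G_j\}\setminus\{y\in Y:\hH(y)=G_j\}.
\]
This set is compact because the points of $Y$ are strict local minima. Lemmas \ref{L:trap} and \ref{L:flux} thus provide a trap whose weight $\psi^j$ equals $1$ near $P_j$ and vanishes near each $y\in Y$ with $\hH(y)\ge G_j$. We define
\[
R:=\hH-G_M+\sum_{j=2}^M(G_j-G_{j-1})\,\psi^j .
\]
Near each $y\in Y$ we have $R=\hH-\hH(y)$. If $x\notin Y$ and $i$ is the largest index with $G_i<\hH(x)$, then $\psi^j(x)=1$ for all $j>i$ and therefore $R(x)\ge\hH(x)-G_i>0$. Hence $R$ is continuous and nonnegative, vanishes precisely on $Y$, and grows quadratically. Since $\nabla\hH$ is Lipschitz continuous, it follows that $|\nabla\hH|^2\le CR$. By \eqref{FP3} we have $\si_\nu-\hs=\int A\nabla\hH\,\vr_\nu\dd x+O(\tau)$, and so
\begin{equation}\label{E:R}
|\si_\nu-\hs|^2\le C\int R\,\vr_\nu\dd x+o(1).
\end{equation}

\step{Continuation argument}
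We consider the finitely many $(\hs,b)$-traps consisting of those just chosen and one for each nonempty closed set. Let $\psi_b$ be the weight for the set $Z_b$ from Lemma \ref{L:geo}, and let $\mu_b:=\int(1-\psi_b)\vr_\nu\dd x$. If $b<h$, then $\hat\vr$ charges a point of depth exactly $b$, so $2\eta:=\int(1-\psi_b)\dd\hat\vr$ is positive.

Choose $s_\nu\to\hat s$ such that $(\si_\nu,\vr_\nu)(s_\nu)\to(\hs,\hat\vr)$. Let $J_\nu$ be the largest interval containing $s_\nu$ on which $|\si_\nu-\hs|\le\delta$ and, in the case $b<h$, also $\mu_b\ge\eta$. For small $\delta$, Lemma \ref{L:shallow} guarantees \eqref{E:cond} on $J_\nu$ for all our traps. The corresponding moments are therefore almost nondecreasing and almost Lipschitz on $J_\nu$. By \eqref{E:param}, the moment $\int\hH\vr_\nu\dd x=\cE_\nu-\hs\cdot\ell(t_\nu)+o(1)$ is almost Lipschitz as well. In view of $\int R\dd\hat\vr=0$ we obtain on $J_\nu$ that
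\[
\int R\,\vr_\nu\dd x\le C|s-\hat s|+o(1)\qquad\text{and, if $b<h$,}\qquad\mu_b\ge2\eta-C|s-\hat s|-o(1).
\]
Since $\si_\nu$ and $\mu_b$ are continuous in $s$, these estimates and \eqref{E:R} show that $J_\nu$ contains a neighborhood of $\hat s$ in $[0,S_\nu]$ whose size does not depend on $\nu$. This proves the first two claims. Moreover, each state in $\cK(\hat s)$ has multiplier $\hs$ and is concentrated on $\{R=0\}=Y$, so its level is at least $b$. Exchanging the roles of the two states gives equality.
\end{proof}

\subsection{Dynamical stability of peaks}\label{S:stab}

The previous lemma allows a mass of order $|s-\hat s|$ to be in transit or in shallow wells. We now show that this mass vanishes forward in $s$.

\begin{lemma}[the level stays positive]\label{L:stab}
There are $\eps,\beta>0$ and compact neighborhoods $\ol B_y$ of the points $y\in Y$, each containing no other point of $\hat\cC$, such that the following holds. If $|s_1-\hat s|\le\eps$ and $\cK(s_1)$ contains a state of level at least $b$, then for $s_1<s\le\hat s+\eps$ each state in $\cK(s)$ has level at least $\beta$ and is concentrated on $\bigcup_{y\in Y}\ol B_y$.
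\end{lemma}

\begin{proof}
\step{Preliminaries}
For each local minimum $z$ of $\hH$ let $B_z$ be the component of $\{\hH<\hH(z)+7\beta\}$ containing $z$. We choose $\beta<b$ so small that $z$ is the only critical point in $\ol B_z$. The function $(\hH-\hH(z))/\beta-2$ on $B_z$ is then both a $(\hs,\beta)$-trap and a $(\hs,0)$-trap, and we denote its weight by $\psi_z$. For $|\si-\hs|\le\delta$ with small $\delta$, all critical points and minimizers of $H_\si$ in $\ol B_z$ lie in the connected set $B_z\cap\{\hH<\hH(z)+\beta/2\}$, on which $H_\si$ oscillates by less than $\beta$. Consequently,
\begin{equation}\label{E:dich}
x\in\ol B_z\ \text{ satisfies }\ d_\si(x)\ge\beta\quad\text{if and only if $x$ minimizes $H_\si$ on $\ol B_z$.}
\end{equation}

For each depth $a\in(0,b)$ of a local minimum let $\psi_a$ be the weight of a $(\hs,a)$-trap for the set $Z_a$ from Lemma \ref{L:geo}. For $a=0$ we set $\psi_a:=\sum_z\psi_z$. Each of these finitely many weights equals $1$ near $Y$. We decrease $\delta$ so that Lemmas \ref{L:flux} and \ref{L:shallow} apply to all the traps just introduced. By upper semicontinuity we can also assume that all $\psi_a$, as well as $\sum_{y\in Y}\psi_y$, equal $1$ on $\{d_\si\ge b\}$ for $|\si-\hs|\le\delta$. Lemma \ref{L:cont} now provides $\eps$ such that $|\si_\nu(s)-\hs|\le\delta$ for $|s-\hat s|\le2\eps$. We choose $s_{1,\nu}\to s_1$ along which the given state in $\cK(s_1)$ is attained, and work on $J_\nu:=[s_{1,\nu},\min\{\hat s+2\eps,S_\nu\}]$.

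\step{No mass outside the deep wells}
The continuous function $\mu_a:=\int(1-\psi_a)\vr_\nu\dd x$ tends to $0$ at the left end of $J_\nu$. By Lemmas \ref{L:shallow} and \ref{L:flux}, it is almost nonincreasing on intervals on which $\mu_a\ge\eta$, for any fixed $\eta>0$. Hence $\mu_a\to0$ uniformly on $J_\nu$. If $z\notin Y$ is a local minimum of depth $a$, then $B_z$ is disjoint from the basin of $Z_a$, and so $\psi_z\le1-\psi_a$. Together with the case $a=0$ this gives
\begin{equation}\label{E:full}
\sum_{y\in Y}\int\psi_y\vr_\nu\dd x\to1\qquad\text{uniformly on }J_\nu .
\end{equation}

\step{Concentration inside the deep wells}
We consider the continuous functional
\[
Q(\vr):=\int H\dd\vr-\max_{|\si-\hs|\le\delta}\Big(\si\cdot\int Ax\dd\vr+\sum_{y\in Y}\min_{\ol B_y}H_\si\int\psi_y\dd\vr\Big).
\]
Suppose that $\sum_{y\in Y}\int\psi_y\dd\vr=1$. Then $Q(\vr)\ge0$, with equality if and only if there is $\si$ with $|\si-\hs|\le\delta$ such that $\vr$ is concentrated on the minimizers of $H_\si$ in the sets $\ol B_y$. In particular, \eqref{E:dich} shows that $Q(\vr_\nu)\to0$ at the left end of $J_\nu$.

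Fix $\eta>0$. For small $\nu$ we have $\cD_\nu\ge e^{-\beta/\nu^2}$ at all points of $J_\nu$ with $Q(\vr_\nu)\ge\eta$. Indeed, otherwise \eqref{E:depth}, \eqref{E:dich}, and \eqref{E:full} would produce a limit state with both $Q\ge\eta$ and $Q=0$. Now consider intervals on which $Q(\vr_\nu)\ge\eta$. Because of $\beta<h$ we have $t_\nu'\to0$ uniformly on them. Hence $\int Ax\vr_\nu\dd x$ is constant up to $o(1)$, and $\int H\vr_\nu\dd x$ is almost nonincreasing by \eqref{E:param}. The moments $\int\psi_y\vr_\nu\dd x$ are almost nondecreasing by Lemma \ref{L:flux}, and thus constant up to $o(1)$ by \eqref{E:full}. So $Q(\vr_\nu)$ is almost nonincreasing on these intervals, and we conclude that $\limsup_{\nu\to0}\sup_{J_\nu}Q(\vr_\nu)\le0$.

Each $(\si,\vr)\in\cK(s)$ with $s_1<s\le\hat s+\eps$ therefore satisfies $Q(\vr)=0$, so $\vr$ is concentrated on the minimizers of some $H_{\tilde\si}$ in the sets $\ol B_y$. These are critical points of $H_{\tilde\si}$, and \eqref{E:limrel} gives $\tilde\si=\si$. The claim follows from \eqref{E:dich}.
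\end{proof}

\subsection{Passage to the limit $\nu\to0$}

\begin{theorem}[convergence to the limit model along subsequences]\label{T:main}
Let Assumptions \ref{A:H} and \ref{A:data} hold. Each sequence $\nu\to0$ has a subsequence satisfying \eqref{E:subseq}. For any such subsequence there are finitely many disjoint intervals in $[0,S]$, called \emph{collapses}, with the following properties.
\begin{enumerate}
\item The function $t$ is constant on each collapse. A collapse contains its left endpoint $s_-$, all states in $\cK(s_-)$ have level $0$, and the level tends to $0$ as $s\to s_-$.
\item Outside the collapses, all states in $\cK(s)$ have the same multiplier $\si(s)$ and the same positive level. On each interval that avoids the collapses, $\si_\nu\to\si$ locally uniformly, and every selection $(\si(s),\vr(s))\in\cK(s)$ is, together with $t$, a normalized solution to the limit model.
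\item In the original time variable, $\si_\nu(t)$ converges and all accumulation points of $(\si_\nu(t),\vr_\nu(t))$ are stable, for all $t\in[0,T]$ outside a countable set.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{L:cont}, all states in $\cK(s)$ have the same level $b(s)$, and they have the same multiplier $\si(s)$ if $b(s)>0$. Since $\cK$ is compact, $b$ is upper semicontinuous and $\cT:=\{b=h\}$ is compact.

\step{Stability}
If $t$ is not constant on an interval, then \eqref{E:param} provides points in this interval with $\cD_\nu\le C\tau$. By \eqref{E:depth} the closure of the interval meets $\cT$. Hence $t$ is constant on each component of $[0,S]\setminus\cT$, and this is (L2).

\step{Collapses}
By Lemma \ref{L:stab} and the compactness of $\cT$ there is $\eps_0>0$ such that $b>0$ on $[s,s+\eps_0]\cap[0,S]$ for all $s\in\cT$. A component of $[0,S]\setminus\cT$ that contains a zero of $b$ thus contains $0$ or has length at least $\eps_0$, so there are only finitely many of them. In each of these let $s_-$ be the infimum of the zeros, and define the collapse as the part of the component with $s\ge s_-$. We have $b(s_-)=0$, since otherwise Lemma \ref{L:stab} would give $b>0$ on a right neighborhood of $s_-$. Upper semicontinuity completes the proof of the first claim.

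\step{Verification of the limit model}
On an interval that avoids the collapses we have $b>0$. There $\si$ is continuous and $\si_\nu\to\si$ locally uniformly by Lemma \ref{L:cont}, and (L1) is contained in \eqref{E:limrel}. The measure $\vr(s)$ is concentrated on $\cC_{\si(s)}$, which lies in any prescribed neighborhood of $\cC_{\si(\hat s)}$ if $s$ is close to $\hat s$. For such $s$ we have $\vr(s)(B_r(Z))=\int\psi\dd\vr(s)$ with $\psi$ as in Lemma \ref{L:cont}, and this proves (L3a). In the same way (L3b) follows from Lemma \ref{L:stab} with $s_1=\hat s$. The identity \eqref{E:norm} is the limit of \eqref{E:param}, because $(\ell\circ t_\nu)'$ and $t_\nu'$ converge weakly$\star$ in $\mathsf{L}^\infty$.

\step{Original time}
All but countably many times have a single preimage $s$ under the monotone function $t$. This preimage lies in $\cT$ and is the limit of the preimages under $t_\nu$. The third claim follows.
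\end{proof}

The initial transient regime of general data appears as an avalanche at time $0$. A slice $\cK(s)$ might contain several states if, for instance, equally low wells share a lake. We show next that this does not happen at regular states.

\section{Solutions to the limit model}\label{S:plast}

\subsection{Multi-surface plasticity}

Let $(\hs,\hat\vr)$ be a state of level $b>0$. Let $X_1,\dots,X_N$ be the points of depth at least $b$ that are reachable from $\supp\hat\vr$, and set $G_i:=\hH(X_i)$. We call $X_i$ \emph{passive} if it is the only lowest point in its component of $\{\hH\le G_i+b\}$, and \emph{active} otherwise.

\begin{definition}[regular states]\label{D:reg}
The state is \emph{regular} if all $X_i$ are nondegenerate minima and each active $X_i$ satisfies the following conditions.
\begin{enumerate}
\item $X_i$ lies in $\supp\hat\vr$ and is the only lowest point in its component $V_i$ of $\{\hH<G_i+b\}$.
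\item $\partial V_i$ contains at least one critical point, and each of these is a nondegenerate saddle of Morse index one.
\item From each such saddle one orbit enters $V_i$. From the end point of the other, \emph{outer} orbit exactly one point of depth at least $b$ is reachable, and this point is passive.
\end{enumerate}
\end{definition}

Lakes may thus contain shallow wells, and the descent may pass through further shallow wells. We label the saddles as $S_a$ and speak of the \emph{channel} $a$ from the active well $i(a)$ to the passive well $j(a)$. For $\si$ near $\hs$ the critical points continue to $\mathsf{C}^2$-functions $X_i(\si)$ and $S_a(\si)$. We define $G_i(\si):=H_\si(X_i(\si))$ and
\[
h_a(\si):=H_\si(S_a(\si))-G_{i(a)}(\si),\qquad v_a:=A\big(S_a-X_{i(a)}\big),\qquad e_a:=A\big(X_{j(a)}-X_{i(a)}\big).
\]
These are the \emph{barrier}, the \emph{activation volume} in the sense of Eyring \cite{Eyr36}, and the \emph{transformation strain}. They satisfy $h_a(\hs)=b$ and
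\begin{equation}\label{E:grad}
\nabla h_a=-v_a,\qquad\nabla\big(G_{i(a)}-G_{j(a)}\big)=e_a .
\end{equation}

\begin{lemma}[landscape near a regular state]\label{L:reg}
Let $(\si,\tilde b)$ be close to $(\hs,b)$.
\begin{enumerate}
\item Passive wells satisfy $d_\si(X_i(\si))\ge b+c$ with a fixed $c>0$, and active wells satisfy $d_\si(X_i(\si))=\min\{h_a(\si):i(a)=i\}$. Moreover, $G_{j(a)}(\si)<G_{i(a)}(\si)$.
\item Suppose that $\tilde b\le h_a(\si)$ for all $a$, and call $a$ \emph{open} if equality holds. Let $I\subseteq\{1,\dots,N\}$ contain $j(a)$ for each open $a$ with $i(a)\in I$. Then there is a $(\si,\tilde b)$-closed set that contains $X_i(\si)$ precisely for $i\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{Passive wells}
For small $\eps$, a passive $X_j$ is still the only lowest point in its component of $\{\hH<G_j+b+\eps\}$. Since $X_j$ is nondegenerate, this gives $d_\si(X_j(\si))\ge b+\eps/2$. The component is deep and its other critical points have depth less than $b$, so no other $X_i$ is reachable from $X_j$.

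Now let $z$ be either a passive well or the end point of an outer orbit. Exactly one $X_j$ is reachable from $z$. By Lemma \ref{L:trap} the set of all points reachable from $z$ has a trap $\varphi_z$, which is also a $(\si,\tilde b)$-trap. Hence $Z_z:=\cC_\si\cap\{\varphi_z<0\}$ is $(\si,\tilde b)$-closed and contains $X_j(\si)$, but no other $X_i(\si)$.

\step{Active wells}
Let $i=i(a)$, and let $W$ be the component of $\{\hH<G_i+b\}$ that contains the outer orbit of $S_a$. It is not a lake, for otherwise $X_i$ would be reachable from the end point of this orbit. Hence $W$ is deep and contains $X_{j(a)}$, and $\hat d(X_{j(a)})\ge b$ forces $G_{j(a)}<G_i$. There is thus a path from $X_i$ to the lower point $X_{j(a)}$ which follows the two orbits near $S_a$ and on which $S_a$ is the only highest point. Perturbing it we get $d_\si(X_i(\si))\le h_a(\si)$.

Apart from the saddles, $\partial V_i$ consists of non-critical points. Near $S_a$ the set $\{\hH\le G_i+b\}$ is a double cone, of which one half belongs to $\ol V_i$. We take a thin neighborhood of $\ol V_i$ and cut it off along the local stable manifolds of the saddles $S_a(\si)$. On the cuts we have $H_\si\ge G_i(\si)+h_a(\si)$. On the remaining boundary we have $H_\si\ge G_i(\si)+b+c$, and $X_i(\si)$ is the only lowest point inside. This proves the formula for the depth. Under the hypothesis of the second claim it also shows that the component $V$ of $\{H_\si<G_i(\si)+\tilde b\}$ containing $X_i(\si)$ is a $\tilde b$-lake inside this neighborhood. In particular, $\ol V$ contains no other $X_l(\si)$, and the critical points on $\partial V$ are the saddles of the open channels.

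\step{Closed sets}
Let $Z$ be the union of $\cC_\si\cap\ol V$ and the sets $Z_z$ that belong to the open channels of well $i$. We check that $Z$ is $(\si,\tilde b)$-closed. Orbits that start in $V$ stay in $V$. The outer orbit of an open $S_a(\si)$ enters $\{\varphi_z<0\}$ by continuous dependence on $\si$, so it ends in $Z_z$. A lake that meets $V$ is contained in $V$, because any larger sublevel component is deep. Any other lake with $S_a(\si)$ in its closure would contain the outer orbit. Then $S_a(\si)$, and hence $X_i(\si)$, would belong to $Z_z$, which is false. The second claim follows by taking unions.
\end{proof}

At $(\si,\tilde b)=(\hs,b)$, the index sets $I$ include each single passive index, and each active index together with all passive ones. This has the following consequence.

\begin{remark}[uniqueness of masses]\label{R:unique}
If $(\hs,\hat\vr)$ is regular, then $\hat\vr$ is the only probability measure on $\{\hat d\ge b\}$ that gives the same mass as $\hat\vr$ to every closed set. By Lemma \ref{L:cont}, a slice $\cK(s)$ that contains a regular state contains no other state.
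\end{remark}

For masses $m_i$ we introduce the positive definite \emph{compliance} and the \emph{hardening matrix}
\[
\sC:=\sum_im_i\,A\big(\nabla^2H(X_i)\big)^{-1}A^T,\qquad\sK_{aa'}:=v_a\cdot\sC^{-1}e_{a'} .
\]

\begin{theorem}[the limit model at regular states]\label{T:plast}
Suppose that a solution attains a regular state at $\hat s$. On a right neighborhood of $\hat s$ we then have $\vr=\sum_im_i\delta_{X_i(\si)}$ and $b=\min\{h,\min_ah_a(\si)\}$. Moreover, $\si$ and $m_i$ are Lipschitz, and there are Lipschitz functions $\lambda_a$ with $\lambda_a(\hat s)=0$ such that
\begin{equation}\label{E:plast}
\begin{gathered}
(\ell\circ t)'=\sC\,\si'+\sum_a\lambda_a'\,e_a,\qquad m_i'=\sum_{j(a)=i}\lambda_a'-\sum_{i(a)=i}\lambda_a',\\
\lambda_a'\ge0,\qquad\lambda_a'\big(h_a(\si)-b\big)=0,\qquad t'\,(h-b)=0 .
\end{gathered}
\end{equation}
For a normalized solution we also have
\begin{equation}\label{E:norm2}
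t'+\sum_a\big(G_{i(a)}(\si)-G_{j(a)}(\si)\big)\lambda_a'=1 .
\end{equation}
\end{theorem}

\begin{proof}
The points reachable from $\supp\hat\vr$ form a closed set of full mass. By (L3), the measure $\vr(s)$ is therefore concentrated near the $X_i$, and by nondegeneracy on the points $X_i(\si(s))$. The functions $m_i$ are Lipschitz by (L3a) and the observation before Remark \ref{R:unique}. The active wells thus stay occupied, and the formula for $b(s)$ follows from Lemma \ref{L:reg}. (If there is no active well, the level at $\hat s$ is $h$.)

Let $m$ be differentiable at $s$. Lemma \ref{L:reg} with $\tilde b=b(s)$ and (L3a) at $s$ give $\sum_{i\in I}m_i'\ge0$ for each $I$ as in that lemma. If $w\in\R^N$ satisfies $w_{j(a)}\ge w_{i(a)}$ for all open $a$, then its superlevel sets are such index sets. Together with $\sum_im_i'=0$ this gives $w\cdot m'\ge0$. By Farkas' lemma, $m'$ has the form stated in \eqref{E:plast}, with coefficients $\lambda_a'\ge0$ that vanish unless $a$ is open. We choose the coefficient vector of least norm, which is measurable in $s$. It is bounded since $\sum_a\lambda_a'$ is the total outflow from the active wells.

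The masses are now affine functions of $\lambda$. The right-hand side of the constraint $\ell=\sum_im_iAX_i(\si)$ has derivative $\sC$ with respect to $\si$ and $e_a$ with respect to $\lambda_a$. The implicit function theorem gives $\si=\Sigma(\ell,\lambda)$ with a $\mathsf{C}^1$-function $\Sigma$, and the first equation follows. The last equation in \eqref{E:plast} is (L2). Finally, differentiating $E=\sum_im_iH(X_i(\si))$ yields $E'=\si\cdot(\ell\circ t)'+\sum_im_i'G_i(\si)$, so \eqref{E:norm} turns into \eqref{E:norm2}.
\end{proof}

As long as $b=h$, the system \eqref{E:plast} is a law of multi-surface elastoplasticity \cite{Man65} with yield surfaces $\{h_a=h\}$. Their outer normals are the vectors $v_a$, but the flow directions are the vectors $e_a$. For $b<h$ the system describes an avalanche in which only the channels with the lowest barrier carry mass. For the functions $f_a:=h_a\circ\Sigma$ we infer from \eqref{E:grad} that
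\begin{equation}\label{E:f}
\partial_{\lambda_{a'}}f_a=\sK_{aa'},\qquad\nabla_\ell f_a=-\sC^{-1}v_a .
\end{equation}

\subsection{Hardening and convergence of the whole family}

We call a state \emph{hardening} if it is stable and regular with $\sK_{aa}>\sum_{a'\ne a}|\sK_{aa'}|$ for all channels $a$. This includes the elastic case without channels. Conditions of this type are familiar from oblique reflection problems \cite{HR81}.

\begin{theorem}[uniqueness and uniform convergence]\label{T:hard}
Consider a normalized solution on $[0,s_1]$ with $t(0)=0$, all of whose states are hardening. Then $t$ is strictly increasing, so the solution can be regarded as a function of time. If $(\si_\nu,\vr_\nu)$ converges to it at time $0$, then the whole family converges to it uniformly on $[0,t(s_1)]$.
\end{theorem}

\begin{proof}
We first study arbitrary normalized solutions on a right neighborhood of a point $\hat s$ at which they attain a given hardening state. By \eqref{E:f} there is $c>0$ such that, for $\ell$ near $\ell(t(\hat s))$ and small $\lambda$, $\tilde\lambda$,
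\begin{equation}\label{E:dom}
\lambda_a-\tilde\lambda_a=\max_{a'}|\lambda_{a'}-\tilde\lambda_{a'}|=:M\qquad\Longrightarrow\qquad f_a(\ell,\lambda)\ge f_a(\ell,\tilde\lambda)+cM .
\end{equation}

\step{No avalanche}
Suppose that $t$ is constant on $[s_2,s_3]$, where $s_2<s_3$ and $b(s_2)=h$. By \eqref{E:norm2}, the largest increment $M$ of the functions $\lambda_a$ over this interval is positive. Consider the first point at which one of the increments, say that of $\lambda_a$, reaches $M$. Then $\lambda_a$ is not constant on any left neighborhood of this point, so $f_a\le h$ there by \eqref{E:plast}. But \eqref{E:dom} gives $f_a\ge h+cM$, a contradiction. If $b<h$ held somewhere, going back to the last point with $b=h$ would produce such an interval. Hence $b=h$ and $t$ is strictly increasing.

\step{Local uniqueness}
Take two solutions with the same value of $t(\hat s)$, and regard their transferred masses $\lambda$, $\tilde\lambda$ as functions of $t$ on a short interval. Suppose that the maximum $M$ of $|\lambda_a-\tilde\lambda_a|$ over $a$ and $t$ is positive. At the first time at which it is attained we have, without loss of generality, $\lambda_a-\tilde\lambda_a=M$. Since $\tilde\lambda_a$ is nondecreasing, $\lambda_a$ is not constant just before this time. Thus $h=f_a(\ell,\lambda)\ge f_a(\ell,\tilde\lambda)+cM>h$, which is impossible. So the solutions agree as functions of $t$, and by \eqref{E:norm2} also as functions of $s$.

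\step{Convergence}
Let $\cK$ be any limit as in \eqref{E:subseq}. By Remark \ref{R:unique}, $\cK(0)$ consists of the initial state. Let $s_*\le\min\{s_1,S\}$ be the supremum of all $s$ such that, on $[0,s]$, the two time functions agree and the slices consist of the states of the given solution. If $s_*>0$, then each accumulation point of these states as $s\uparrow s_*$ is stable, and by (L3a) it gives the same mass to all closed sets as the given state at $s_*$. By Remark \ref{R:unique} it equals this state and is the only element of $\cK(s_*)$. Theorem \ref{T:main} and local uniqueness now show that $s_*=\min\{s_1,S\}$.

At a hardening state with $t=T$, no normalized solution can be continued, so $S\ge s_1$. If $S>s_1$, the limit time function is strictly increasing on a right neighborhood of $s_1$. The inverses of $t_\nu$ therefore converge uniformly on $[0,t(s_1)]$, and so do the states. The limit does not depend on the subsequence.
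\end{proof}

In the setting of \cite{HNV14}, every stable state is regular and has at most one channel. Since the saddle lies between the two wells, $v$ and $e$ have the same sign and $\sK>0$. A limit that starts in a stable state thus never leaves the level $h$. Theorem \ref{T:hard} then recovers the convergence theorem of \cite{HNV14} for well-prepared data that satisfy Assumption \ref{A:data}.

\subsection{Softening and avalanches}

\begin{theorem}[onset of an avalanche]\label{T:soft}
Suppose that a normalized solution attains at $\hat s$ a stable and regular state with exactly one channel, and that
\[
\sK<0,\qquad v\cdot\sC^{-1}\dot\ell(t_0)>0,\qquad\text{where }t_0:=t(\hat s).
\]
Then $t=t_0$ on a right neighborhood of $\hat s$, on which $\lambda$ is strictly increasing and $\si=\Sigma(\ell(t_0),\lambda)$. In particular, if $t_0<T$ and $\cK(\hat s)$ contains such a state, then the limit of the energy jumps down at time $t_0$.
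\end{theorem}

\begin{proof}
By \eqref{E:f} we have $f(\ell(t),\lambda)\le h-c(t-t_0)-c\lambda$ on a right neighborhood of $\hat s$, and \eqref{E:norm2} gives $t-t_0+\lambda>0$ for $s>\hat s$. Hence $b(s)<h$ for $s>\hat s$, and $t$ is constant by (L2). The remaining claims follow from \eqref{E:norm2}, \eqref{E:norm}, and Theorem \ref{T:main}.
\end{proof}

\paragraph{A double-well potential with an avalanche}
Let $F:\R\to\R$ be real analytic with bounded second derivative and $\xi F'(\xi)\ge c\xi^2-C$. We assume that $F$ has exactly three critical points $\xi_1<\xi_0<\xi_2$, all nondegenerate, and that $F(\xi_1)>F(\xi_2)$. Given $M>0$, let $P$ be a polynomial times a Gaussian such that
\[
P(\xi_1)=P'(\xi_1)=P'(\xi_2)=0,\qquad P(\xi_0)=M,\qquad P(\xi_2)=-M .
\]
For $L>\sup|P|$ we set
\[
H(x_1,x_2):=F(x_1)+\tfrac12P(x_1)^2+\tfrac12x_2^2-L\,P(x_1)\sin(x_2/L),
\]
and we take either $A=\mathrm{Id}$ or $A=(0,1)$. The growth conditions in Assumption \ref{A:H} are satisfied. Since $\partial_{x_2}^2H\ge c>0$, the variable $x_2$ can be eliminated from $\nabla H_\si=0$. This leaves an analytic equation for $x_1$ whose solution set is bounded, and hence finite.

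As $L\to\infty$, the critical points of $H$ stay bounded and $H$ converges in $\mathsf{C}^2_{\rm loc}$ to $F(x_1)+\frac12(x_2-P(x_1))^2$. For large $L$ the potential therefore has exactly three critical points, close to $(\xi_i,P(\xi_i))$: two nondegenerate minima $X_1$, $X_2$ and a nondegenerate saddle $S$ that connects them. With $h:=H(S)-H(X_1)$ and $\hs=0$, each measure $m_1\delta_{X_1}+m_2\delta_{X_2}$ with $m_1>0$ defines a stable and regular state with one channel. For $A=\mathrm{Id}$ we find in the limit $L\to\infty$ that
\[
v=(\xi_0-\xi_1,\,M),\qquad e=(\xi_2-\xi_1,\,-M),\qquad\sK=w\,(\xi_0-\xi_1)(\xi_2-\xi_1)-M^2,
\]
where $w$ is the weighted harmonic mean of $F''(\xi_1)$ and $F''(\xi_2)$. For $A=(0,1)$ we find $\sK=-M^2$. In both cases $\sK<0$ if first $M$ and then $L$ are chosen large.

Now let $\ell$ be affine with $\dot\ell=\sC v$ and $\ell(t_0)=m_1AX_1+m_2AX_2$, where $0<t_0<T$ and $t_0$ is small. For $t<t_0$, the states with the fixed masses $m_1$, $m_2$ have a barrier above $h$ and form a normalized solution without channels. We approximate its initial state by two Gaussians of variance $\nu^2$. By Theorem \ref{T:hard}, the whole family converges to this solution on $[0,t_0)$. By Theorem \ref{T:soft}, every limit has an avalanche at time $t_0$. A single constraint with affine control thus suffices to produce a jump.

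\paragraph{Loss of the variational structure}
For two wells, the reduced energy $E(\ell,m)$ satisfies $\partial_{m_1}E-\partial_{m_2}E=G_1(\si)-G_2(\si)$ by the computation in the proof of Theorem \ref{T:plast}. Consider any model of the form $0\in\partial_{\dot m}\mathcal{R}(m,\dot m)+\partial_mE(\ell,m)$, such as the variational inequality in \cite{HNV14}. At fixed $m$, its yield condition depends on $\si$ only through $G_1-G_2$, so by \eqref{E:grad} its yield surface has the normal $e$. The yield surface of the limit dynamics has the normal $v$. The two vectors are always parallel for $k=1$, but they are not parallel in the above example with $A=\mathrm{Id}$. For $k\ge2$, the limit is therefore in general not generated by the energy and a dissipation potential $\mathcal{R}(m,\dot m)$. The reason is that the stress acts on the saddle as well as on the wells, an effect that is analyzed for the linear Kramers problem in \cite{PS23}.

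\begin{thebibliography}{HNV14}\small
\bibitem[AGS05]{AGS05} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, Birkh\"auser, 2005.
\bibitem[BP16]{BP16} G.A.~Bonaschi, M.A.~Peletier, Quadratic and rate-independent limits for a large-deviations functional, \emph{Contin. Mech. Thermodyn.} 28 (2016).
\bibitem[Car91]{Car91} E.A.~Carlen, Superadditivity of Fisher's information and logarithmic Sobolev inequalities, \emph{J. Funct. Anal.} 101 (1991).
\bibitem[Con78]{Con78} C.~Conley, \emph{Isolated invariant sets and the Morse index}, Amer. Math. Soc., 1978.
\bibitem[DGH11]{DGH11} W.~Dreyer, C.~Guhlke, M.~Herrmann, Hysteresis and phase transition in many-particle storage systems, \emph{Contin. Mech. Thermodyn.} 23 (2011).
\bibitem[EM06]{EM06} M.A.~Efendiev, A.~Mielke, On the rate-independent limit of systems with dry friction and small viscosity, \emph{J. Convex Anal.} 13 (2006).
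\bibitem[ENS17]{ENS17} S.~Eberle, B.~Niethammer, A.~Schlichting, Gradient flow formulation and longtime behaviour of a constrained Fokker-Planck equation, \emph{Nonlinear Anal.} 158 (2017), arXiv:1612.01427.
\bibitem[Eyr36]{Eyr36} H.~Eyring, Viscosity, plasticity, and diffusion as examples of absolute reaction rates, \emph{J. Chem. Phys.} 4 (1936).
\bibitem[FK10]{FK10} M.~Freidlin, L.~Koralov, Metastability for nonlinear random perturbations of dynamical systems, \emph{Stochastic Process. Appl.} 120 (2010), arXiv:0903.0430.
\bibitem[Fre00]{Fre00} M.~Freidlin, Quasi-deterministic approximation, metastability and stochastic resonance, \emph{Phys. D} 137 (2000).
\bibitem[FW12]{FW12} M.~Freidlin, A.~Wentzell, \emph{Random perturbations of dynamical systems}, 3rd ed., Springer, 2012.
\bibitem[Haj88]{Haj88} B.~Hajek, Cooling schedules for optimal annealing, \emph{Math. Oper. Res.} 13 (1988).
\bibitem[HKS89]{HKS89} R.~Holley, S.~Kusuoka, D.~Stroock, Asymptotics of the spectral gap with applications to the theory of simulated annealing, \emph{J. Funct. Anal.} 83 (1989).
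\bibitem[HNV12]{HNV12} M.~Herrmann, B.~Niethammer, J.J.L.~Vel\'azquez, Kramers and non-Kramers phase transitions in many-particle systems with dynamical constraint, \emph{Multiscale Model. Simul.} 10 (2012), arXiv:1110.3518.
\bibitem[HNV14]{HNV14} M.~Herrmann, B.~Niethammer, J.J.L.~Vel\'azquez, Rate-independent dynamics and Kramers-type phase transitions in nonlocal Fokker-Planck equations with dynamical control, \emph{Arch. Ration. Mech. Anal.} 214 (2014), arXiv:1212.3128.
\bibitem[HR81]{HR81} J.M.~Harrison, M.I.~Reiman, Reflected Brownian motion on an orthant, \emph{Ann. Probab.} 9 (1981).
\bibitem[Man65]{Man65} J.~Mandel, G\'en\'eralisation de la th\'eorie de plasticit\'e de W.T.~Koiter, \emph{Int. J. Solids Struct.} 1 (1965).
\bibitem[MT12]{MT12} A.~Mielke, L.~Truskinovsky, From discrete visco-elasticity to continuum rate-independent plasticity: rigorous results, \emph{Arch. Ration. Mech. Anal.} 203 (2012).
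\bibitem[PS23]{PS23} M.A.~Peletier, A.~Schlichting, Cosh gradient systems and tilting, \emph{Nonlinear Anal.} 231 (2023), arXiv:2203.05435.
\bibitem[PT05]{PT05} G.~Puglisi, L.~Truskinovsky, Thermodynamics of rate-independent plasticity, \emph{J. Mech. Phys. Solids} 53 (2005).
\bibitem[ST20]{ST20} I.~Seo, P.~Tabrizian, Asymptotics for scaled Kramers-Smoluchowski equations in several dimensions with general potentials, \emph{Calc. Var. Partial Differential Equations} 59 (2020).
\bibitem[Szn91]{Szn91} A.-S.~Sznitman, Topics in propagation of chaos, \emph{Lecture Notes in Math.} 1464, Springer, 1991.
\end{thebibliography}

\end{document}
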